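# The random $d$-process is Hamiltonian and $d$-connected

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *random $d$-process* starts with the empty graph on $[n]$. At each step it adds a uniformly random edge between two non-adjacent vertices that are both *unsaturated*, that is, of degree less than $d$. It stops when no such pair remains. Let $G_n$ be the final graph. Throughout, $d\ge3$ is fixed and $n\to\infty$ with $dn$ even.

**Theorem 1.** *For every $d\ge 3$, asymptotically almost surely (a.a.s.) $G_n$ is Hamiltonian and $d$-connected.*

### Previous results

Ruciński and Wormald proved that $G_n$ is a.a.s. $d$-regular [10], answering a question of Erdős, and later that it is a.a.s. connected [11]. Wormald conjectured in 1999 that it is a.a.s. $d$-connected [15, Conjecture 6.2]. This is listed as unsolved in [12]. For $d=2$, Telcs, Wormald and Zhou [14] found the asymptotic probability of Hamiltonicity.

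The *uniform* random $d$-regular graph is a.a.s. $d$-connected (see [15]) and, by Robinson and Wormald [9], Hamiltonian. Both properties would pass to $G_n$ under Wormald's conjecture that the two models are contiguous [15, Conjecture 6.3]. However, Harangi and Márton [6] have just disproved that conjecture for $d\ge31$, where the models are asymptotically singular. The Hamiltonicity theorem for expanders [4] requires large degree.

Theorem 1 proves Conjecture 6.2 and settles Hamiltonicity in every degree $d\geq 3$. To my knowledge, neither conclusion was known for any such $d$.

### Method

Bertoin and Sidoravicius [2] study coagulation with a limited number of aggregations by replacing the dynamics with a static random pairing of stubs. Seen from an edge, the pairing is a branching tree with two ancestors. Their particles react in proportion to their free stubs, so the pairing is uniform.

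The $d$-process is also a limited aggregation model, but all unsaturated vertices react at the same rate. We show that it is dominated, up to a factor $\exp(\log^{O(1)}n)$, by a static *weighted* pairing. We then close a Hamilton cycle by growing two-ancestor trees from its missing edges. To absorb the lost factor we need a very small failure probability, which Theorem 2 supplies.

A *polylog* is a function $(\log n)^A$ with $A\ge1$ fixed. The notation $\tilde O$ hides a polylog factor.

* A *knot* is a nonempty graph on at most $n^{1/40}$ vertices, with minimum degree at least 2 and no two adjacent vertices of degree 2.
* A *narrow cut* is a vertex set $A$ with $n^{1/50}\le|A|\le n/2$ and at most $\log n$ edges leaving it.
* A graph on $[n]$ is *bad* if it has minimum degree at least 3 and no knot as a subgraph, but is non-Hamiltonian or has a narrow cut.

A random perfect matching $M$ of a fixed set $W\subseteq[n]$ is *$(K,C_0)$-diffuse* if $|W|\ge n-K$ and the following holds. Conditionally on $M$ containing any given matching of at most $n^{0.7}$ edges, all distinct uncovered $u,v\in W$ satisfy
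$$\mathbb P(uv\in M)\ge\frac1{Kn},\qquad\text{and}\qquad \mathbb P(uv\in M)\le g_v:=\frac{C_0}{v\log(en/v)}\ \text{ if }v>K .$$

**Theorem 2.** *Fix $C_0$ and a polylog $K$, and let $n$ be large. Let $F$ be a graph on $[n]$ that differs in at most $K$ edges from a Hamilton cycle $H$ of the complete graph. If $M$ is $(K,C_0)$-diffuse, then $\mathbb P(F\cup M\text{ is bad})\le e^{-K}$.*

Besides standard tools, we use the a.a.s. regularity of $G_n$ [10] and the following result.

**Schrijver's theorem** [13]. *A nonnegative integer $n\times n$ matrix with all row and column sums equal to $j$ has permanent at least $\big((j-1)^{j-1}/j^{j-2}\big)^n$.*

Several ideas come from elsewhere. Section 2 adapts the balls-in-bins model and survival estimate of [12]. The variables $\sigma_v$ are modelled on the phantom saturation times of [8]. Permanents were used to find cycle covers with few cycles in [5], and the double counting in Section 4 is a planting argument in the spirit of [1]. Section 5 uses Pósa's rotations [7] and two-sided tree growth as in [3].

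The letters $c,C$ denote positive constants that may change from line to line.

## 2. The trajectory and small subgraphs

Let $\Gamma_k$ be a sum of $k$ independent $\mathrm{Exp}(1)$ variables. Put
$$Q(x)=\mathbb P(\Gamma_d>x),\quad Q_+(x)=\mathbb P(\Gamma_{d+1}>x),\quad S(x)=\int_x^\infty Q,\quad \tau(x)=\int_0^x\frac{dz}{Q(z)}.$$
Then $S(0)=d$ and $0\le -Q'\le Q$. For $x>0$,
$$Q\asymp S\asymp(1+x)^{d-1}e^{-x},\qquad Q_+\asymp(1+x)Q,\qquad \tau\asymp \min(x,1)/Q. \tag{1}$$

Let $m=dn/2$, and number the steps **backwards**, as $j=m,\dots,1$. Before step $j$, let $u_j$ be the number of unsaturated vertices and $N_j$ the number of available pairs. We have $\binom{u_j}2-du_j/2\le N_j\le\binom{u_j}2$. Whenever step $j$ takes place,
$$2j/d\le u_j\le 2j,\qquad 1/N_j\le(1+C/j)\,2/u_j^2. \tag{2}$$

For real $j\in(0,m]$ define $y(j)$ by $nS(y(j))=2j$. Put $\rho(j)=nQ(y(j))$ and $\ell_j=\log(em/j)$. Then
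$$\rho(j)\asymp j,\qquad y'=-2/\rho,\qquad 0\le\rho'\le2,\qquad e^{-y(j)}\asymp (j/n)\,\ell_j^{1-d}.$$
Finally, let $X_j=\sum_{i>j}2/u_i$.

**Lemma 3.** *A.a.s. all $m$ steps take place and, for all $j$,*
$$u_j=\rho(j)+\tilde O(\sqrt j),\qquad e^{-X_j}\le C(j/n)\,\ell_j^{1-d}. \tag{3}$$

*Proof.* All steps a.a.s. take place by [10]. In an auxiliary model, give each vertex a stub at each of the first $d$ points of an independent rate-one Poisson process, and list the owners of the stubs in time order. Each entry is uniform among the vertices that have appeared fewer than $d$ times.

A complete run of the $d$-process, with its edges oriented at random, also gives such a list. A given list has probability $\prod(2N_j)^{-1}\le n^C\prod u_j^{-2}$ in the process, and at least $\prod u_j^{-2}$ in the auxiliary model. So it suffices to prove the first estimate in the auxiliary model, with failure probability $n^{-\omega(1)}$.

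At time $y(i)$, the numbers of unsaturated vertices and of missing stubs are sums of independent bounded variables, with means $\rho(i)$ and $2i$. By Bernstein's inequality, both are within $\sqrt i\log^2n$ of their means for all integers $1\le i\le m$, with the required probability. The period with $2j$ missing stubs then lies between $y(j+b)$ and $y(j-b)$, where $b=\lceil\sqrt j\log^4n\rceil$. (Use times $0$ and $\infty$ for indices out of range.) Monotonicity and $|\rho'|\le2$ give the first estimate.

Hence $2/u_i=2/\rho(i)+\tilde O(i^{-3/2})$, and $X_j=y(j)+O(1)$ for $j\ge j_0$, where $j_0$ is a large polylog. For $j<j_0$, (2) gives $X_j\ge X_{j_0}+\log(j_0/j)-1$, and $\ell_j\asymp\ell_{j_0}$. The second estimate follows. ∎

**Lemma 4.** *A.a.s. $G_n$ contains no knot.*

*Proof.* Fix a knot $J$ with $s$ vertices from $[n]$, with $f\ge s$ edges, and with degrees $k_v\le d$. Prescribe distinct steps $j_{uv}$ at which its edges are added, and let $j_v=\min_u j_{uv}$. For each $v\in V(J)$, also prescribe the set $I_v$ of steps $i>j_v$ at which $v$ receives an edge outside $J$. Then $|I_v|\le d-k_v$. Let $\mathcal E$ be the event that the process follows this prescription.

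On $\mathcal E$, the $w_i$ vertices with $j_v<i$ are unsaturated before step $i$. Given a compliant past, the probability that step $i$ complies is at most $C/i^2$ if $i$ is some $j_{uv}$. It is at most $(C/i)^h$ if $i$ lies in $h\ge1$ of the sets $I_v$. Any other step must avoid all $w_i$ vertices, which has probability at most
$$\frac{\binom{u_i-w_i}2+dw_i}{\binom{u_i}2}\le\exp\Big(-\frac{2w_i}{u_i}+\frac{Cw_i}{i^2}\Big).$$
Multiply the indicator of compliance at step $i$ by $e^{2w_i/u_i}\le e^2$, and take successive conditional expectations. This gives
$$\mathbb E\Big[1_{\mathcal E}\prod_ve^{X_{j_v}}\Big]\le C^f\prod_{uv\in J}j_{uv}^{-2}\prod_v\prod_{i\in I_v}\frac1i .$$

Summing over $I_v$ contributes at most $C\ell_{j_v}^{d-k_v}$. Thus the probability that (3) holds and $J$ appears at the steps $(j_{uv})$ is at most
$$C^fn^{-s}\prod_{uv}j_{uv}^{-2}\prod_v j_v\ell_{j_v}^{1-k_v}\le C^fn^{-s}\prod_{uv}(j_{uv}\ell_{j_{uv}})^{-p_{uv}},\qquad p_{uv}=2-\frac1{k_u}-\frac1{k_v}.$$
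Here we bounded the increasing function $j\ell_j^{1-k_v}$ at $j_v$ by its geometric mean over the edges at $v$. The exponents take boundedly many values in $[7/6,2]$, and $\sum(p_{uv}-1)=f-s$.

Consider the $k$ edges with a given exponent $p$, and put $z=(k\log n)^p$. The sum over their distinct steps is at most
$$k!\,z^{-k}\prod_j\big(1+z(j\ell_j)^{-p}\big)\le C^kk^{-(p-1)k}(\log n)^{-k}.$$
Indeed, the terms $j\le\sqrt n$ contribute at most $\sum_j\log(1+(2k/j)^p)=O(k)$ to the logarithm of the product. The other terms contribute $O(zn^{-1/12})=O(1)$.

Since $(f/k)^k\le e^f$, multiplying over $p$ shows that
$$\mathbb P\big(J\subseteq G_n\text{ and (3) holds}\big)\le n^{-s}f^{s-f}(C/\log n)^f.$$
There are at most $\binom ns\binom{s^2}f\le C^fn^sf^{f-s}$ choices of $J$, and $\sum_{f\ge1} f(C/\log n)^f=o(1)$. ∎

## 3. A static weighted model

For $\sigma\in(0,\infty)^n$ and $j\ge1$ put
$$\tau_v=\tau(\sigma_v),\quad \kappa_v=\max(\tau_v,1/\tau_v),\quad b_{uv}=\frac{d\min(\tau_u,\tau_v)}{n\sigma_u\sigma_v},\quad \beta_j=\frac{(j/e)^{j/2}}{j!}.$$
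Fix a sufficiently large polylog $\lambda$. Call $\sigma$ *typical* if it satisfies the following.

* **(T1)** $\sum_{u,v}b_{uv}\le n+\lambda$, $\ \sum_v\kappa_v\le\lambda n$, and $\max_v\sigma_v\le3\log n$.
* **(T2)** $|\#\{v:\sigma_v>x\}-nQ_+(x)|\le\lambda\big(1+\sqrt{nQ_+(x)}\big)$ for $x\ge0$, and $\#\{v:\sigma_v\le x\}\le Cnx^2+\lambda$ for $0\le x\le1$.

**Lemma 5.** *The process can be coupled with an a.a.s. typical vector $\sigma$ so that, for every $d$-regular graph $G$,*
$$\mathbb P(G_n=G,\ \sigma\in d\sigma)\le n^C\beta_d^{-n}\prod_{uv\in G}b_{uv}\ \nu(d\sigma), \tag{4}$$
*where $\nu$ is the law of $n$ independent copies of $\Gamma_{d+1}$.*

*Proof.* Let step $j$ last for time $2nE_j/u_j^2$, with its edge added at the end. Let $T_v$ be the saturation time of $v$, and let $U(t)=\#\{v:T_v>t\}$. Write $x(\cdot)$ for the inverse of $\tau(\cdot)$, and put
$$\bar U(t)=nQ(x(t))=nx'(t),\qquad \xi_v=x(T_v),\qquad \sigma_v=\xi_v+E'_v.$$
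Here all $E_j,E'_v$ are independent $\mathrm{Exp}(1)$ variables, independent of the process. If the process stops early, define $\sigma$ arbitrarily.

**The density bound.** We have $U^2\ge2U\bar U-\bar U^2$, $\int U\bar U=n\sum_v\xi_v$ and $\int\bar U^2=dn^2$. By (2), the density of obtaining $G$ with edge times $(t_{uv})$ is therefore at most
$$n^{C-m}\exp\Big(-\frac1{2n}\int U^2\Big)\le n^{C-m}\exp\Big(m-\sum_v\xi_v\Big).$$
So the joint density with $\sigma$ is at most $n^{C-m}\exp(m-\sum_v\sigma_v)$. It vanishes unless $t_{uv}<\min(\tau_u,\tau_v)$ for every edge. Integrating over the edge times gives (4).

**The saturation times.** By Lemma 3 and Bernstein's inequality, a.a.s. every step $j$ ends at time
$$\sum_{i\ge j}\frac{2nE_i}{u_i^2}=\int_j^m\frac{2n}{\rho^2}+\tilde O(nj^{-3/2})=\tau(y(j))+\tilde O(nj^{-3/2}).$$
The function $n/\bar U(t)$ has derivative $-Q'/Q\in[0,1]$. Hence $1/\bar U=1/U+\tilde O(j^{-3/2})$ throughout step $j$.

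While $j$ exceeds a large polylog, this gives $|U-\bar U|=\tilde O(\sqrt{\bar U})$. The same bound holds afterwards, because then $U$ and $\bar U$ are $\tilde O(1)$, and $1/\bar U=\tilde O(1)$ as long as $U>0$. Thus
$$\#\{v:\xi_v>x\}=nQ(x)+\tilde O\big(\sqrt{nQ(x)}\big)\qquad\text{for all }x. \tag{5}$$
A.a.s. we also have $\sum_vT_v=\sum_j2nE_j/u_j=\tilde O(n)$ and $n^{-2}\le\xi_v\le1.1\log n$ for all $v$. Condition on such a vector $\xi$ for the rest of the proof.

**Property (T2).** By (5) and Jensen's inequality, $\#\{v:\sigma_v>x\}$ has mean $nQ_+(x)+\tilde O(\sqrt{nQ_+(x)})$. For $x\le1$, the mean of $\#\{v:\sigma_v\le x\}$ is at most
$$x\big(Cnx^d+\tilde O(\sqrt n)\big)\le Cnx^2+\tilde O(1).$$
Apply Bernstein's inequality at the points where $nQ_+(x)$, respectively $nx^2$, is an integer. Monotonicity then gives (T2) a.a.s.

**Property (T1).** Clearly $\max_v\sigma_v\le3\log n$ a.a.s. By (1) and $d\ge3$, we have $\mathbb E\tau_v\le C(1+T_v)(1+\xi_v)$. Also $\mathbb E\sigma_v^{-1}=O(\log n)$. Both $\kappa_v$ and $\tau_v/\sigma_v^2$ are $O(\tau_v+\sigma_v^{-1})$, so
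$$\mathbb E\sum_v(\kappa_v+\tau_v/\sigma_v^2)=\tilde O(n). \tag{6}$$

Put $\Phi(x)=d\sum_v1_{\{\sigma_v>x\}}/\sigma_v$. Since $\int\Phi=dn=\int nQ$,
$$\sum_{u,v}b_{uv}=\frac1d\int_0^\infty\frac{\Phi^2}{nQ}=n+\frac1d\int_0^\infty\frac{(\Phi-nQ)^2}{nQ}. \tag{7}$$
By independence and (6),
$$\int\frac{\operatorname{Var}\Phi}{nQ}\le \frac{d^2}n\,\mathbb E\sum_v\frac{\tau_v}{\sigma_v^2}=\tilde O(1).$$

For the bias, write $\mathbb E\Phi(x)=d\sum_v\phi_x(\xi_v)$, where $\phi_x(z)=\int_{\max(x,z)}^\infty e^{z-s}\,ds/s$. Note that $d\,\mathbb E\phi_x(\Gamma_d)=Q(x)$. For $z\le x$ we have $\phi_x(z)=e^{z-x}\phi_x(x)$ and $Q(z)\le e^{x-z}Q(x)$. For $z\ge x$, both $\phi_x$ and $Q$ decrease. Integration by parts and (5) now give
$$|\mathbb E\Phi(x)-nQ(x)|\le\tilde O(1)\int_0^\infty|\phi_x'(z)|\sqrt{nQ(z)}\,dz=\tilde O\big(\phi_x(x)\sqrt{nQ(x)}\big).$$
The function $\phi_x(x)$ is at most $1/x$ and is $O(\log(1/x))$ near zero, so it is square integrable. Hence the last integral in (7) has mean $\tilde O(1)$. Markov's inequality, applied to this integral and to (6), proves (T1). ∎

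From now until the end of Section 4, fix a typical $\sigma$. All estimates are uniform in $\sigma$. By (T2), for a suitable constant $C$, the *bulk* $B=\{v:\kappa_v\le C\}$ has at least $0.9n$ vertices. Define
$$r_v=\sum_ub_{uv},\qquad a_{uv}=\frac{b_{uv}}{\sqrt{r_ur_v}},\qquad w(J)=\prod_{uv\in J}a_{uv}.$$

The matrix $a$ is positive semidefinite, because the kernel $\min$ is. It is also similar to a stochastic matrix. Its eigenvalues and entries therefore lie in $[0,1]$. Keeping only the bulk terms in $r_v$ gives $a_{vv}\le C\kappa_v/n$. By (T1) and the inequality $r_v\le e^{r_v-1}$,
$$\operatorname{tr}a=\tilde O(1),\qquad \prod_{uv\in G}b_{uv}\le e^{d\lambda/2}w(G)\quad\text{for $d$-regular }G. \tag{8}$$

Relabel the vertices so that $\tau_v/\sigma_v^2$ is nonincreasing in $v$.

**Lemma 6.** *There is $C_0=C_0(d)$ such that the following holds for every sufficiently large polylog $K$. If $|W|\ge n-K$ is even, then a perfect matching $M$ of $W$ chosen with probability proportional to $w(M)$ is $(K,C_0)$-diffuse.*

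*Proof.* After conditioning, we have a perfect matching of a set $W'$ of size $n-O(n^{0.7})$. Vertex factors cancel, so its law is proportional to $\prod_{uv\in M}\min(\tau_u,\tau_v)$. Write $M(u)$ for the partner of $u$.

Let $\mathcal E_{uv}$ be the event that $uv\notin M$ and $M(u),M(v)\in B$. A matching containing $uv$ has $\Theta(n)$ other oriented edges $xy$ inside $B$. Replacing $uv,xy$ by $ux,vy$ is a bijection from these choices onto $\mathcal E_{uv}$. Comparing weights gives
$$\mathbb P(uv\in M)\asymp\frac{\chi_{uv}}n\,\mathbb P(\mathcal E_{uv}),\qquad \chi_{uv}=\frac{\min(\tau_u,\tau_v)}{\min(\tau_u,1)\min(\tau_v,1)}\in[1,\kappa_v]. \tag{9}$$

**Lower bound.** Summing (9) over $v$ and using (T1) gives $\mathbb P(M(u)\in B)\ge c/\lambda$. Each single bulk vertex contributes $O(1/n)$ to this probability. Reveal $M(u)$ and apply the same bound to $v$. We obtain $\mathbb P(\mathcal E_{uv})\ge c/\lambda^2$, and so $\mathbb P(uv\in M)\ge c/(\lambda^2n)$.

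**Upper bound.** We claim that
$$\mathbb P(uv\in M)\le C\tau_v/(n\sigma_v^2). \tag{10}$$
For $\sigma_v<3$ this follows from (9). Otherwise, take $v'\in W'\setminus\{u\}$ with $\tau_{v'}\le\tau_v$. Transposing $v$ and $v'$ shows that
$$\mathbb P(uv'\in M)\ge(\tau_{v'}/\tau_v)\,\mathbb P(uv\in M).$$
For each integer $1\le k\le\min(\sigma_v,0.1\log n)-1$, (T2) supplies at least $cnQ_+(k)$ such vertices with $\sigma_{v'}\in(k,k+1]$. By (1), they contribute at least $cnk$ to $\sum\tau_{v'}$. As $\sigma_v\le3\log n$, we get $\sum\tau_{v'}\ge cn\sigma_v^2$, which proves (10).

Suppose $\tau_v/\sigma_v^2\ge z$, where $z$ exceeds a large constant. By (1), either $\sigma_v\le C/z$ or $Q_+(\sigma_v)\le C/(z\log z)$. By (T2), at most $Cn/(z\log z)+\tilde O(1)$ vertices satisfy this. Our labelling therefore gives $\tau_v/\sigma_v^2\le Cn/(v\log(en/v))$ for $v>K$. ∎

## 4. Deduction of Theorem 1 from Theorem 2

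For $1\le j\le d$ and a polylog $K$, let $\mathcal G_j(K)$ be the set of graphs on $[n]$ with maximum degree at most $j$ and at most $K$ vertices of degree below $j$. Call those vertices *deficient*. The weight of a family of graphs is the sum of their weights $w$.

In a graph whose edges are coloured with $k\le6$ colours, the *profile* of a vertex is its vector of colour degrees.

**Lemma 7.** *Let $\mathcal P$ be a nonempty set of profiles with sum $j$. In multi-index notation, put*
$$f(z)=\sum_{p\in\mathcal P}\frac{z^p}{p!},\qquad \|f\|=e^{-j/2}\max_{z\in\mathbb R^k,\ |z|^2=j}|f(z)|.$$
*The edge-coloured members of $\mathcal G_j(K)$ in which every non-deficient vertex has its profile in $\mathcal P$ have total weight at most $e^{\tilde O(1)}\|f\|^n$.*

*Proof.* Let $(Z_v)_{v\in[n]}$ be a centred Gaussian field with values in $\mathbb R^k$, whose $k$ coordinate fields are independent and each have covariance $a$. Wick's formula writes $\mathbb E\prod_vZ_v^{p_v}$ as a sum of nonnegative weights over the colour-preserving pairings of stubs. Each simple coloured graph with profiles $(p_v)$ arises from $\prod_vp_v!$ pairings. These graphs therefore have total weight at most $\mathbb E\prod_v(Z_v^{p_v}/p_v!)$.

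Fix the deficient vertices and their profiles, in one of $n^{O(K)}$ ways. Summing over the other profiles gives a factor $f(Z_v)$ at every other vertex. With $\theta=1-1/n$, homogeneity and the inequality $s\le e^{s-1}$ give
$$|f(z)|\le\|f\|\,\theta^{-j/2}e^{\theta|z|^2/2}.$$
The monomial at a deficient vertex has modulus at most $Ce^{\theta|z|^2/2}$. Finally, $\theta^{-jn/2}=O(1)$ and
$$\mathbb E\,e^{\theta\sum_v|Z_v|^2/2}=\det(I-\theta a)^{-k/2}\le n^{(k/2)\operatorname{tr}a},$$
since $1-\theta\mu\ge n^{-\mu}$ for $\mu\in[0,1]$. Now apply (8). ∎

Taking $f=z_1$ and $f=(z_1^2+z_2^2)/2$ gives
$$\sum_{M\in\mathcal G_1(K)}w(M)\le e^{\tilde O(1)}\beta_1^n,\qquad\sum_{J\in\mathcal G_2(K)}2^{\#\text{cycles of }J}\,w(J)\le e^{\tilde O(1)}\beta_2^n. \tag{11}$$

Put $\gamma_j=\beta_1\beta_{j-1}/\beta_j$. Then $\gamma_j^2=(j-1)^{j-1}/j^{j-2}$, which is exactly Schrijver's constant.

**Lemma 8.** *For $3\le j\le d$ and every polylog $K$ there is a polylog $K'$ with the following property. Outside a family of weight at most $e^{-K}\beta_j^n$, every $J\in\mathcal G_j(K)$ contains at least $e^{-K'}\gamma_j^n$ members of $\mathcal G_1(K')$.*

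*Proof.* A *cover* of $J$ is a permutation $\pi$ of $[n]$ that sends each vertex to a neighbour, except that deficient vertices may be fixed. Apply Schrijver's theorem to the adjacency matrix plus $\operatorname{diag}(j-\deg v)$. It shows that $J$ has at least $j^{-K}\gamma_j^{2n}$ covers.

Let $c(\pi)$ count the *long* cycles of $\pi$, meaning those of length at least 3. Give the edge of each 2-cycle colour 1, each long cycle one of the colours $2,\dots,5$, and all other edges of $J$ colour 0. The four choices for a long cycle encode its orientation and one extra bit. So Lemma 7 bounds $\sum_Jw(J)\sum_\pi2^{c(\pi)}$, with
$$f(z)=\frac{z_0^{j-2}}{(j-1)!}\Big(z_0z_1+\frac{j-1}2(z_2^2+\dots+z_5^2)\Big).$$
On the sphere $|z|^2=j$, maximising over $|z_1|$ gives
$$|f(z)|\le\frac{|z_0|^{j-2}}{(j-1)!}\cdot\frac j2\Big(j-1-\frac{j-2}{j-1}z_0^2\Big).$$
The right side is largest at $z_0^2=(j-1)^2/j$, where it equals $(j-1)^{j-1}j^{2-j/2}/j!$. Thus $\|f\|\le\beta_j\gamma_j^2$, and
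$$\sum_Jw(J)\sum_\pi2^{c(\pi)}\le e^{\tilde O(1)}\beta_j^n\gamma_j^{2n}.$$

Take a large polylog $L$. By Markov's inequality, outside a family of weight at most $e^{-K}\beta_j^n$, every $J$ has at least $\frac12j^{-K}\gamma_j^{2n}$ covers with $c(\pi)\le L$.

Given such a cover, delete one edge from each long cycle and split the resulting paths alternately between two matchings. Put the edge of each 2-cycle in both. Each matching misses at most $K+2L$ vertices, and the pair determines $\pi$ up to at most $2^L$ orientations. Taking square roots proves the lemma. ∎

Call a graph *obstructed* if it is a spanning subgraph of a bad graph.

**Proposition 9.** *For $3\le j\le d$ and every polylog $K$, the obstructed members of $\mathcal G_j(K)$ have total weight at most $2e^{-K}\beta_j^n$ when $n$ is large.*

*Proof.* Discard the exceptional family of Lemma 8, and count pairs $(J,M)$ with $J$ obstructed, $M\in\mathcal G_1(K')$ and $M\subseteq J$. Deleting $M$ and at most $K'$ further edges from $J$ leaves a graph $J'\in\mathcal G_{j-1}(K'')$, where $K''$ is a polylog. The further edges can be chosen in $n^{O(K')}$ ways, and each has weight at most 1. So the remaining obstructed graphs have weight at most $e^{\tilde O(1)}\gamma_j^{-n}\Sigma$, where
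$$\Sigma=\sum w(M)w(J')$$
runs over edge-disjoint $M\in\mathcal G_1(K')$ and $J'\in\mathcal G_{j-1}(K'')$ with $M\cup J'$ obstructed.

By the definition of $\gamma_j$, it suffices to show that for every large polylog $L$,
$$\Sigma\le 2^{-L}e^{\tilde O(1)}(\beta_1\beta_{j-1})^n, \tag{12}$$
where the $\tilde O(1)$ term does not depend on $L$. We use induction on $j$.

If $j\ge4$, then $J'$ is an obstructed member of $\mathcal G_{j-1}(L)$. So (12) follows from (11) and the induction hypothesis.

Let $j=3$. By (11), the terms in which $J'$ has more than $L$ cycles satisfy (12). Fix any other $J'$, and fix the set $W$ covered by $M$. Choose $M$ with probability proportional to $w(M)$. It is diffuse by Lemma 6.

If $M$ is edge-disjoint from $J'$ and $M\cup J'$ is obstructed, then some set $A$ of at most $3(K'+K'')$ edges makes $J'\cup A\cup M$ bad. Indeed, we may add edges of the bad supergraph until all degrees are at least 3. There are $e^{\tilde O(1)}$ possible sets $A$, and each $J'\cup A$ differs from a Hamilton cycle in $O(L+K'+K'')$ edges.

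Apply Theorem 2 with a sufficiently large polylog, and take a union bound over $A$. The event in question has probability at most $2^{-L}$. Summing over $J'$ and $W$ using (11) proves (12). ∎

*Proof of Theorem 1.* By (4), (8) and Proposition 9, the probability that $\sigma$ is typical and $G_n$ is $d$-regular and bad is at most $2n^Ce^{d\lambda/2-K}$, for every polylog $K$. Together with Lemmas 3–5, this shows that a.a.s. $G_n$ is $d$-regular and Hamiltonian, and has no knot and no narrow cut.

Suppose such a graph is not $d$-connected. Take a smallest nonempty set $A$ whose outer neighbourhood $N(A)$ has at most $d-1$ vertices. Then $2\le|A|\le n/2$. Every vertex of $N(A)$ has at least two neighbours in $A$, since otherwise we could remove its only neighbour from $A$. Hence, if $|A|<n^{1/50}$, the edges meeting $A$ form a knot. Otherwise $A$ is a narrow cut, as at most $d^2$ edges leave it. Both cases are impossible. ∎

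## 5. Proof of Theorem 2

Put $G=F\cup M$. We reveal the edges of $M$ one at a time, and call a vertex *exposed* once its partner is known. Each exploration below reveals fewer than $n^{0.7}$ edges, so the diffuseness bounds always apply. Distances are measured along $H$, and $w^-,w^+$ are the neighbours of $w$ on $H$.

**Narrow cuts.** At most $2K$ edges of $H$ leave a narrow cut, so there are $n^{O(K)}$ candidate sets $A$. For a fixed candidate, successively reveal the partners of $\lfloor n^{1/50}/3\rfloor$ unexposed vertices of $A\cap W$. Each partner lies outside $A$ with conditional probability at least $1/(3K)$. By Chernoff's inequality and a union bound, $G$ has a narrow cut with probability at most $e^{-2K}$.

**Plan for Hamiltonicity.** Start a new exploration. Choose $R=2^r\in[8K,16K]$. We build $R$ spanning linear forests with few paths and with disjoint sets of unexposed ends. Each forest gives a separate attempt at a Hamilton cycle. The absence of knots is used only through the next lemma.

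**Lemma 10.** *Let $Y$ be a set of at most $n^{1/40}$ vertices, each of degree at least 3 in $G$, and suppose $G[Y]$ contains no knot. Then there is a set $P$ of edges meeting $Y$ such that every vertex of $Y$ has degree 2 in $P$, and no cycle of $P$ lies inside $Y$.*

*Proof.* Use induction on $|Y|$. If some $v\in Y$ has at most one neighbour in $Y$, apply induction to $Y\setminus\{v\}$. Then bring the degree of $v$ up to 2 with edges leaving $Y$.

Otherwise there are adjacent $v,v'$ of degree 2 in $G[Y]$. Apply induction to $Y\setminus\{v,v'\}$. Each of $v,v'$ now has $P$-degree at most 1 and has an edge leaving $Y$. Add $vv'$ unless both have $P$-degree 1, and complete their degrees with edges leaving $Y$. A new cycle inside $Y$ would need all three edges of $G[Y]$ at $v,v'$, and we never select all three. ∎

### 5.1 Surrounding the defects by trees

Fix $\delta\in(0,1)$ so small that $\sum_{v\le n^\delta}g_v\le10^{-3}$ for large $n$. Put
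$$D=\lceil e^{\sqrt{\log n}}\rceil,\qquad h_i=n^{\delta(1-i/(2r))}\quad(0\le i\le r).$$
Then $D$ exceeds every polylog. Since $r=O(\log\log n)$, we also have $h_i/h_{i+1}\ge D^3$.

We maintain a vertex set $Z$, the *core*, and a collection of stored trees. Initially $Z$ contains the vertices outside $W$, the vertices $v\le K$, and the ends of the edges of $F\triangle H$. Reveal the partners of those in $W$ and add them to $Z$. Now $|Z|\le8K$, and from here on
$$\mathbb P(M(u)=v\mid\text{past})\le\min(g_u,g_v)\quad\text{for unexposed }u,v\in W. \tag{13}$$

While some $v\notin Z$ within distance 2 of $Z$ is not the root of a stored tree, *test* $v$ as follows. Declare $v$ a node of level 0. For each node $z$ of level $i<r$ in turn, reveal $w=M(z)$. The test *fails*, and stops at once, if $w$ is within distance $3D$ of any of the following:

* the core;
* a vertex with label at most $h_{i+1}$;
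* a centre of a stored tree or of the current tree.

Otherwise call $w$ a *centre*, and make $w^-,w^+$ the children of $z$, at level $i+1$.

If the test does not fail, store its tree, which has root $v$ and $R$ unexposed leaves. If it fails, discard the current tree and every stored tree with a centre within distance $3D$ of the last $w$. Add to $Z$ both ends of every edge revealed in the tests of the discarded trees.

Consider the first $t_0=200RK$ tests. Stored centres are more than $3D$ apart, so a failure discards at most two stored trees and adds at most $6R$ vertices to $Z$.

Stored centres also remain more than $2D$ from $Z$. Indeed, each starts more than $3D$ from $Z$. While it stays stored, every vertex added to $Z$ is either at least $3D$ from it or within distance 2 of the previous core, and $t_0=o(D)$. In particular, a vertex due to be tested is always unexposed.

At level $i$, at most $8Dh_{i+1}$ values of $w$ cause failure. For $i\ge1$ we have $z>h_i$, so by (13) this has probability at most $8C_0Dh_{i+1}/h_i\le1/D$. For $i=0$ there are at most $n^\delta$ such values, so the probability is at most $10^{-3}$. Moreover, all vertices within $3D$ of a stored centre have labels above $n^{\delta/2}$. Landing among them therefore has probability $\tilde O(Dn^{-\delta/2})\le1/D$.

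Call a failure *mild* if it occurs at level 0 and discards no stored tree, and *severe* otherwise. The two kinds have conditional probabilities at most $10^{-3}$ and $R/D$ per test. Except with probability $2e^{-2K}$, the first $t_0$ tests contain fewer than $t_0/32$ mild failures and fewer than $2K$ severe ones. A mild failure adds two vertices to $Z$, so in that case
$$4|Z|\le 4(8K+t_0/16+12RK)<t_0.$$
No vertex is tested twice, and every tested vertex is at distance 1 or 2 from a core vertex. So the number of tests is at most $4|Z|$, and testing ends before test $t_0$. Assume from now on that it does.

### 5.2 Constructing the forests

Call a component of $H-Z$ a *gap*. Let $Y$ be the union of $Z$ and all gaps with at most four vertices. All vertices of these short gaps are roots. So are the first two and last two vertices of every other gap, which we call *long*.

All edges of $G$ at $Y$ are now known. If the hypotheses of Lemma 10 fail, then $G$ is not bad and we stop. Otherwise take $P$ from that lemma. Its edges leaving $Y$ are $H$-edges into long gaps or *root edges* $vM(v)$, where $v$ is a root.

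For each long gap $v_1,\dots,v_p$, add the path $v_2\dots v_{p-1}$ and the root edge at $v_1$. If $P$ contains the $H$-edge from $Z$ to $v_1$, also add the root edge at $v_2$. If it does not, add $v_1v_2$ instead. Treat the other end of the gap in the same way.

Call a tree *used* if its root edge has been selected. Every vertex now has degree 2, except that the first centre of each used tree has degree 3. Each end of a long gap has only one selected edge other than its root edge. With Lemma 10, this shows that every cycle contains a root edge.

For each $i\in[R]$, modify this graph to obtain $P_i$ as follows.

1. In each used tree, follow the branch to the $i$th leaf. At each centre on the branch, delete the $H$-edge to the next node $z$, and add $zM(z)$ unless $z$ is the leaf.
2. On both sides of every stored centre, delete the $H$-edge between the vertices at distances $2i$ and $2i+1$ from it.

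All degrees in $P_i$ are 1 or 2. A selected matching edge of a tree leads to a centre, and the path then continues along $H$ until it reaches a cut made in step 2. So no such edge lies on a cycle, and $P_i$ is a spanning linear forest of $G$.

Each $P_i$ has at most $q$ paths, for some polylog $q$. Its ends are unexposed vertices of $W$ with labels above $n^{\delta/2}$, and different forests have disjoint sets of ends. Join the paths of $P_i$ by *artificial* edges to form a Hamilton cycle $H_i$ of the complete graph. It remains to remove all artificial edges from one of these cycles.

### 5.3 Steps and a drift inequality

Let $T$ consist of the core, the exposed vertices, the tree nodes and the ends of all the $P_i$. At every vertex outside $T$, each $H_i$ uses the two $H$-edges. This will remain true as $T$ grows and the cycles change.

Suppose we have a spanning union of one path and some cycles, and $u$ is an unexposed end of the path. A *step* from $u$ reveals $w=M(u)$. It is *clear* if none of $w^-,w,w^+$ lies in $T$. In either case we then add these three vertices to $T$.

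After a clear step we may add $uw$ and delete either $ww^-$ or $ww^+$. This makes $w^-$ or $w^+$ a new unexposed end. If $w$ lay on a cycle, either choice absorbs that cycle into the path. If $w$ lay on the path, one choice is a rotation, which preserves the path's vertex set. The other splits off the segment from $u$ to $w$ as a cycle. No artificial edge is ever deleted by a step.

Put $V(u)=\sqrt{ng_u}$. Conditionally on the past, for any set $A$ determined by the past,
$$\mathbb P(w\in A)\le\min(1,|A|g_u)\le V(u)\sqrt{|A|/n}. \tag{14}$$
There is also a constant $C_1=C_1(C_0)$ such that
$$\mathbb E\big[V(w^-)+V(w^+)\big]\le V(u)/4+C_1. \tag{15}$$

To prove (15), note that $g$ and $V$ decrease with the label. By (13) and the rearrangement inequality, the left side is at most $2\sum_v\min(g_u,g_v)V(v)$. For $v\le u$ we have $g_v\le(u/v)g_u$. For $v>u$ we have $g_v\le(u/v)(1+\log(v/u))g_u$. So the sum is
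$$O\big(ug_uV(u)\big)=O\big(V(u)/\log(en/u)\big).$$
This gives the bound $V(u)/4$ unless $u\ge cn$, in which case it is $O(1)$.

### 5.4 Moving the ends to vertices with small $V$

Put $\Lambda=(Kq)^2$. We attempt to *prepare* a cycle $H_i$ by treating its artificial edges in turn. Delete the edge, perform $\lceil\log n\rceil$ rotations from each end, and join the new ends by an artificial edge. The attempt fails, and stops at once, if a step is not clear or a final end has $V>\Lambda$.

The initial ends have $V=O(n^{1/2-\delta/4})$, and $|T|=\tilde O(1)$ throughout this stage. By (14) and (15), the probability of a non-clear step is $\tilde O(n^{-\delta/4})$. By (15) and Markov's inequality, the probability that some final end has $V>\Lambda$ is $O(q/\Lambda)$. So each attempt fails with conditional probability $o(1)$.

A successful attempt exposes no end of another cycle's artificial edges. A failed attempt exposes at most one, and we then discard that cycle too. We can therefore make $R/2$ attempts. Except with probability $2^{R/2}o(1)^{R/8}\le e^{-2K}$, at most $R/8$ of them fail.

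This leaves at least $R/4$ prepared cycles. All ends of their artificial edges are distinct, unexposed, and have $V\le\Lambda$.

### 5.5 Removing an artificial edge

**Lemma 11.** *Suppose $|T|\le n^{0.62}$. Let $xy$ be an artificial edge of one of the cycles, with $x,y$ unexposed and $V(x),V(y)\le\Lambda$. With conditional probability $1-O(\Lambda^{-3})$, at most $n^{0.61}$ steps produce a Hamilton cycle consisting of edges of $G$ and the other artificial edges of that cycle.*

*Proof.* Delete $xy$ and put $k=\lfloor0.6\log_2n\rfloor$. Grow a binary tree of depth $k$ from $x$, and then one from $y$. A clear step from a node gives it the children $w^-,w^+$. Later we will extend each leaf of the second tree by a chain of at most $k$ further steps.

A node is *lost* if a step from another node lands on it, or if its own step is not clear. Lost nodes have no children. Set $V=0$ at positions of the trees or chains where no node is created.

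By (15), $\mathbb EV\le2\Lambda$ at every position. By (14), the step from a node $z$ is non-clear with probability at most $V(z)n^{-0.18}$. The probability that some step lands on $z$ is at most $\min(1,n^{0.61}g_z)\le V(z)n^{-0.18}$. So each position holds a lost node with probability $O(\Lambda n^{-0.18})$. By Markov's inequality, with probability $1-O(n^{-0.05})$,
$$\text{at most $\sqrt n$ nodes are lost while the trees and chains are grown.} \tag{16}$$

**Most pairs of branches create few cycles.** Fix $\alpha,\beta\in\{-,+\}^k$. Clear steps involve disjoint triples of vertices. So if both branches exist, we can perform branch $\alpha$ from $x$ and then branch $\beta$ from $y$. The result is a path between their leaves $x_\alpha,y_\beta$, together with some cycles.

A step can create a cycle shorter than $\ell$ only by landing among the $\ell$ path vertices closest to the active end along the path. By (14), the probability that some step on the two branches creates a cycle shorter than $n/\Lambda^{10}$ is at most $2k\cdot2\Lambda\cdot\Lambda^{-5}=O(\Lambda^{-3})$.

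Let $N$ count the steps so far on these branches that have created a cycle shorter than $n/\sqrt k$. Put $\varepsilon=k^{-1/4}$, and let $V$ denote the value at the active end. In one step $N$ increases with probability at most $\varepsilon V$. By (15), the conditional expectation of $2^N(1+2\varepsilon V)$ after the step is at most
$$2^N\big(1+\varepsilon V+4\varepsilon(V/4+C_1)\big)\le(1+4C_1\varepsilon)\,2^N(1+2\varepsilon V).$$
Applying this along both branches gives $\mathbb E2^N\le(1+2\Lambda)^2\exp(8C_1k^{3/4})$. Hence $\mathbb P(N>k^{4/5})=o(\Lambda^{-3})$.

Call $(\alpha,\beta)$ *good* if both branches exist and leave at most $2k^{4/5}$ cycles, each of length at least $n/\Lambda^{10}$. There can be at most $\sqrt k$ disjoint cycles of length at least $n/\sqrt k$. So each pair is good with probability $1-O(\Lambda^{-3})$.

By Markov's inequality, with probability $1-O(\Lambda^{-3})$ at least half of the pairs are good. Let $s$ be the most common number of cycles among good pairs. Then at least $n^{0.59}$ branches $\alpha$ each form a good pair with exactly $s$ cycles with at least $n^{0.59}$ branches $\beta$. Call these branches $\alpha$ *useful*.

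**Absorbing the cycles.** From each leaf $y_\beta$ in turn, if it is still unexposed, take $s$ further steps, always moving to $w^+$. Fix a useful $\alpha$ and one of its partners $\beta$. As long as a cycle remains for this pair, the next step is clear and lands on such a cycle with conditional probability at least
$$\frac{n/\Lambda^{10}-3|T|}{Kn}\ge\Lambda^{-12}.$$
So if $y_\beta$ is unexposed at its turn, its chain produces a Hamilton path starting at $x_\alpha$ with conditional probability at least $\Lambda^{-12s}\ge n^{-0.01}$.

Apply Chernoff's inequality, (16) and a union bound over $\alpha$. Except with probability $O(n^{-0.05})$, every useful $x_\alpha$ is joined by Hamilton paths to at least $n^{0.57}$ distinct unexposed vertices.

**Closing the path.** Successively reveal the partners of $\lfloor\sqrt n\rfloor$ useful leaves $x_\alpha$ that are still unexposed. This exposes at most $2\sqrt n$ vertices. So each step closes one of the Hamilton paths with conditional probability at least $n^{0.56}/(Kn)$. The probability that none does is at most $\exp(-n^{0.05})$. ∎

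### 5.6 Conclusion

Take a prepared cycle and apply Lemma 11 to its artificial edges in turn. Abandon the attempt if an application fails. Also abandon it at once if a step lands on an end of any other artificial edge of a remaining prepared cycle, and discard that cycle too.

All attempts together take at most $Rqn^{0.61}$ steps, so $|T|\le n^{0.62}$ throughout. Each end $v$ of an artificial edge has $g_v\le\Lambda^2/n$. An attempt therefore fails with conditional probability at most
$$O(q\Lambda^{-3})+qn^{0.61}\cdot2qR\cdot\Lambda^2/n=o(1).$$
A failed attempt uses up at most two prepared cycles, so at least $R/8\ge K$ attempts are available. They all fail with probability at most $e^{-2K}$. A successful attempt gives a Hamilton cycle of $G$.

Adding the failure probabilities for narrow cuts and for Sections 5.1, 5.4 and 5.6 gives
$$\mathbb P(G\text{ is bad})\le5e^{-2K}\le e^{-K}.$$
This proves Theorem 2, and with it Theorem 1. ∎
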